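\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cB}{\overline{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\begin{center}
{\LARGE Characteristics of eikonal equations\\[2pt] in Banach spaces beyond uniform convexity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
A differentiable solution of the Euclidean equation $\|Df\|\equiv1$ increases at unit rate along a straight line through each point.
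L\^e and Tapia-Garc\'ia extended this fact to Gateaux-differentiable solutions in uniformly convex Banach spaces.
We prove it in every reflexive, locally fully $2$-convex space.
This class strictly contains the reflexive locally uniformly convex spaces, and every reflexive space belongs to it after a renorming.
For entire solutions we find the exact range of validity: the statement holds if and only if the space is reflexive and strictly convex, and in that case all the characteristics of a solution are parallel.
The same method shows that all entire solutions are affine if and only if the dual norm is strictly convex, and it characterizes the convex bodies of a dual space whose boundary contains the gradient range of a non-affine function.

\medskip
\noindent\textit{MSC}: 35F21, 35R15, 46B20, 46G05, 41A65.

\section{Introduction}

The equation $\|Df\|_*\equiv1$ prescribes only the size of a derivative, but its everywhere differentiable solutions are very rigid.
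In finite dimensions this rigidity comes from characteristics.
For the Euclidean norm, the work of Caffarelli and Crandall \cite{CC} shows that every point lies on a segment along which the solution grows with slope one.
Regularity of solutions, and affineness of the entire ones, follow from this.

\medskip

In infinite dimensions the difficulty is to produce the segment.
A solution almost reaches its maximal possible growth on every ball, but maximizing sequences have no evident reason to converge.
L\^e and Tapia-Garc\'ia \cite[Theorem~1.1]{LT} obtained convergence, and hence characteristics, in uniformly convex spaces.
They also pointed out that reflexivity is necessary.
A wide gap remains between these two conditions, since many reflexive spaces have no equivalent uniformly convex norm.

\medskip

A one-sided form of the problem is classical in approximation theory, where one asks when the differentiability of a distance function yields a nearest point; see Fitzpatrick \cite{F80,F89} and Li and Ni \cite{LN}.
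A solution of the eikonal equation behaves like a distance function in two opposite directions at once, and we use both directions together.
Locally, we join the backward half of one nearby characteristic to the forward half of another.
Globally, we compare an infinite ascending path with an infinite descending one.

\subsection{Main contributions}

Let $X$ be a real Banach space and let $\U\subset X$ be nonempty and open.
By a \emph{solution} we mean a Gateaux-differentiable function $f:\U\to\R$ such that
\[
\|D_Gf(x)\|_*=1\quad\text{for every }x\in\U .
\]
It is \emph{entire} if $\U=X$.
Following Nan and Wang \cite{NW}, we call $X$ \emph{locally fully $2$-convex} (L2R) if, for all $y\in S_X$ and $\{u_n\}_n\subset\cB_X$,
\begin{equation}\label{L2R}
\lim_{n,m\to\infty}\|y+u_n+u_m\|=3\quad\Longrightarrow\quad u_n\to y .
\end{equation}
Our first result gives the conclusion of \cite[Theorem~1.1]{LT} with no uniformity assumption on the norm.

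\begin{theorem}\label{thm.local}
Let $X$ be a reflexive L2R space and let $f:\U\to\R$ be a solution.
Then, for every $x\in\U$, there is exactly one $y_x\in S_X$ with $D_Gf(x)(y_x)=1$, and
\begin{equation}\label{line}
f(x+ty_x)=f(x)+t\quad\text{whenever }[x,x+ty_x]\subset\U .
\end{equation}
\end{theorem}

For entire solutions we obtain a necessary and sufficient condition, together with a stronger conclusion: the direction does not depend on the point.

\begin{theorem}\label{thm.entire}
For a Banach space $X$, the following assertions are equivalent.
\begin{itemize}
\item[(1)] $X$ is reflexive and strictly convex.
\item[(2)] The conclusion of Theorem~\ref{thm.local} holds for every entire solution.
\item[(3)] For every entire solution $f$ there is exactly one $y\in S_X$ such that
\[
f(x+ty)=f(x)+t\quad\text{for all }x\in X,\ t\in\R .
\]
\end{itemize}
\end{theorem}

Thus, in a reflexive strictly convex space, the entire solutions are precisely the Gateaux-differentiable functions whose derivative takes its values in a single face $\{q\in S_{X^*}:q(y)=1\}$ with $y\in S_X$.
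The two theorems also settle the local problem up to isomorphism.

\begin{corollary}\label{cor.renorm}
A Banach space has an equivalent norm for which the conclusion of Theorem~\ref{thm.local} holds, for all open sets and all solutions, if and only if it is reflexive.
\end{corollary}

\begin{remark}
\emph{(i)} Uniformly convex spaces are reflexive and locally uniformly convex (LUR), and LUR spaces are L2R.
The fully $2$-convex spaces of Fan and Glicksberg \cite{FG} are also reflexive and L2R.
They need not be LUR, by an example of Polak and Sims \cite{PS}.

\smallskip
\emph{(ii)} In the LUR case, Theorem~\ref{thm.local} can also be reached by the one-sided arguments of \cite{F89,LN}.
These use LUR or its compact variant, and the two notions agree in strictly convex spaces.
The passage to L2R relies on the two-sided estimate of Claim~\ref{cl.three}.

\smallskip
\emph{(iii)} Theorem~\ref{thm.entire} does not even require the Kadec--Klee property.
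It applies, for instance, to $\ell^2$ with the strictly convex norm
\[
\|x\|^2:=\max\Big\{x_1^2,\sum_{k\ge2}x_k^2\Big\}+\sum_{k\ge1}2^{-k}x_k^2 ,
\]
for which $e_1+e_n\to e_1$ weakly and $\|e_1+e_n\|\to\|e_1\|$.

\smallskip
\emph{(iv)} We do not know whether reflexivity and strict convexity suffice on arbitrary open sets.
Thus L2R is not claimed to be necessary in Theorem~\ref{thm.local}.
\end{remark}

The proof of Theorem~\ref{thm.entire} also yields an exact Liouville theorem, valid in every Banach space.
Interiors and boundaries refer to the norm topology.

\begin{theorem}\label{thm.liouville}
Let $K\subset X^*$ be convex and weak$^*$ compact, with nonempty interior.
The following assertions are equivalent.
\begin{itemize}
\item[(1)] $\partial K$ contains no nontrivial segment.
\item[(2)] Every Gateaux-differentiable $f:X\to\R$ with $D_Gf(X)\subset\partial K$ is affine.
\end{itemize}
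In particular, all entire solutions are affine if and only if $X^*$ is strictly convex.
\end{theorem}

\begin{remark}
The finite-dimensional case is \cite[Corollary~1.7]{LT}.
For $K=\cB_{X^*}$, the theorem contains the earlier rigidity result for $C^1$ solutions in reflexive LUR spaces with Fr\'echet-differentiable norm, which is discussed in \cite[Remark~1.5]{LT}.
For this $K$, the implication $(1)\Rightarrow(2)$ can alternatively be derived from Vlasov's theorem on almost convex sets \cite{V}, applied to the sublevel and superlevel sets of $f$.
The chains of Section~\ref{sec.entire} are a form of Vlasov's nested balls.
The comparison with distant points goes back to Crandall \cite[Lemma~7.3]{C}, where the points lie on a line already known to exist.
\end{remark}

We close with two complements.
The first identifies the spaces in which the characteristics of Fr\'echet-differentiable solutions are limits of all maximizing sequences.
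It adapts an argument used for distance functions in \cite{F80}.

\begin{proposition}\label{prop.frechet}
For a Banach space $X$, the following assertions are equivalent.
\begin{itemize}
\item[(1)] $X$ is reflexive, strictly convex and has the Kadec--Klee property.
\item[(2)] Every Fr\'echet-differentiable solution $f$ satisfies the conclusion of Theorem~\ref{thm.local}, and every maximizing sequence of $f$ on a ball $\cB(x,r)\subset\U$ converges to $x+ry_x$.
\end{itemize}
\end{proposition}

The second removes uniform convexity from the regularity statements in \cite[Corollary~1.2]{LT}.

\begin{proposition}\label{prop.reg}
Let $X$ be any Banach space and let $f:\U\to\R$ be a solution.
\begin{itemize}
\item[(i)] If $X^*$ is LUR, then $f$ is of class $C^1$.
\item[(ii)] If $X$ is uniformly smooth and $\omega$ is the concave modulus of continuity of $D\|\cdot\|$ on $S_X$, then $f$ is Fr\'echet-differentiable and
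\[
\|Df(x)-Df(z)\|_*\le12\,\omega(\|x-z\|/r)
\]
whenever $\cB(x,r)\cup\cB(z,r)\subset\U$ and $\|x-z\|<r/2$.
\end{itemize}
\end{proposition}

\subsection{Preliminaries in Banach space theory}

We write $B_X$, $\cB_X$ and $S_X$ for the open unit ball, the closed unit ball and the unit sphere, and $\cB(x,r):=x+r\cB_X$.
The space $X$ is \emph{strictly convex} if $S_X$ contains no nontrivial segment.
It is \emph{LUR} if $y\in S_X$, $u_n\in\cB_X$ and $\|y+u_n\|\to2$ imply $u_n\to y$.
It has the \emph{Kadec--Klee property} if every sequence in $S_X$ that converges weakly to a point of $S_X$ converges in norm.
It is \emph{uniformly smooth} if its norm is Fr\'echet-differentiable on $S_X$ with uniformly continuous derivative $J$.
In that case $\omega$ is concave, nondecreasing, tends to $0$ at $0$, and satisfies $\|J(u)-J(v)\|_*\le\omega(\|u-v\|)$ on $S_X$.

\medskip

Since $\|y+u_n+u_m\|\le\|y+u_n\|+1$, every LUR space is L2R.
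In turn, every L2R space is strictly convex and has the Kadec--Klee property.
For the first fact, note that
\begin{equation}\label{diag}
\|y+2u\|\ge2\|y+u\|-1\quad\text{for all }y,u\in S_X,
\end{equation}
and apply \eqref{L2R} to a constant sequence.
For the second, let $u_n\to y$ weakly in $S_X$ and take $q\in S_{X^*}$ with $q(y)=1$; then $q(y+u_n+u_m)\to3$.

\medskip

We use three classical theorems.
\begin{itemize}
\item (James \cite{J}) If every $q\in X^*$ attains its norm, then $X$ is reflexive.
\item (Troyanski \cite{T}) Every reflexive space has an equivalent LUR norm.
\item (Lau \cite{L}; see also \cite{BF}) Let $X$ be reflexive with the Kadec--Klee property and let $A\subset X$ be nonempty and closed. Then the set of points having a nearest point in $A$ contains a dense $G_\delta$ subset of $X\setminus A$.
\end{itemize}
If $f$ is a solution, then so is $-f$.
Moreover, in any Banach space, a solution is $1$-Lipschitz on each ball $\cB(x,r)\subset\U$ and satisfies
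\begin{equation}\label{growth}
\sup_{u\in S_X}f(x+ru)=f(x)+r,\qquad\inf_{v\in S_X}f(x-rv)=f(x)-r .
\end{equation}
This is the part of \cite[Claims~2.1 and~2.2]{LT} that does not use uniform convexity.
It is also a special case of Proposition~\ref{prop.growth}.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec.local} proves Theorem~\ref{thm.local}.
Section~\ref{sec.entire} treats entire solutions and proves Theorems~\ref{thm.entire} and~\ref{thm.liouville} and Corollary~\ref{cor.renorm}.
Section~\ref{sec.reg} contains the proofs of the two propositions, and the appendix establishes the growth estimate.

\section{Proof of Theorem~\ref{thm.local}}\label{sec.local}

Since $X$ is reflexive and strictly convex, for each $z\in\U$ there is exactly one $y_z\in S_X$ with $D_Gf(z)(y_z)=1$.
Fix $x\in\U$ and $r>0$ with $\cB(x,4r)\subset\U$.
Replacing $f$ by $z\mapsto(f(x+rz)-f(x))/r$, we may assume that
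\[
x=0,\qquad f(0)=0,\qquad\cB(0,4)\subset\U .
\]
Write $y:=y_0$.
We first find characteristics of a fixed length through a dense set of points.

\begin{claim}\label{cl.dense}
There is a dense set $G\subset B_X$ such that
\[
f(z+ty_z)=f(z)+t\quad\text{for all }z\in G,\ |t|\le1 .
\]
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl.dense}.}
The sets $A^\pm:=\{w\in\cB(0,4):\pm f(w)\ge2\}$ are closed and disjoint from $B_X$, and they are nonempty by \eqref{growth}.
By the theorems of Lau and Baire, the set $G$ of points of $B_X$ having a nearest point in both $A^+$ and $A^-$ is dense in $B_X$.

Fix $z\in G$ and put $d:=2-f(z)\in(1,3)$.
Since $f$ is $1$-Lipschitz on $\cB(0,4)$, we have $\dist(z,A^+)\ge d$.
If $d<s\le3$, then $\cB(z,s)\subset\cB(0,4)$, and \eqref{growth} shows that $\cB(z,s)$ meets $A^+$.
Hence $\dist(z,A^+)=d$.

A nearest point therefore has the form $z+du$, with $u\in S_X$ and $f(z+du)\ge f(z)+d$.
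The Lipschitz bound forces $f(z+tu)=f(z)+t$ for $t\in[0,d]$.
Differentiating at $t=0$ gives $D_Gf(z)(u)=1$, so $u=y_z$.
The same argument for $-f$ and $A^-$ gives $f(z-ty_z)=f(z)-t$ for $t\in[0,1]$.
\hfill$\Diamond$

\medskip

An arbitrary sequence in $G$ tending to $0$ would only give information on sums of two directions.
To bring in $y$ as a third term, we approach the origin tangentially to the line $\R y$.
For $n\ge1$, set $t_n:=2^{-n}$ and choose
\[
z_n\in G\quad\text{with}\quad\|z_n-t_ny\|\le t_n^2 .
\]
Write $u_n:=y_{z_n}$.

\begin{claim}\label{cl.three}
One has $\lim_{n,m\to\infty}\|y+u_n+u_m\|=3$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl.three}.}
Since $D_Gf(0)(y)=1$, we have
\[
\varepsilon_n:=\frac{|f(t_ny)-t_n|+2t_n^2}{t_n}\longrightarrow0 .
\]
Let $n<m$ and $\tau:=t_n-t_m\in[t_n/2,t_n]$.
We move forward from $z_n$ and backward from $z_m$, both for time $\tau$:
\[
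a:=z_n+\tau u_n,\qquad b:=z_m-\tau u_m .
\]
These points lie in $\cB(0,2)$, and
\[
\|a-b\|\le\tau\|y+u_n+u_m\|+t_n^2+t_m^2 .
\]
On the other hand, Claim~\ref{cl.dense} gives
\begin{align*}
f(a)-f(b)&=2\tau+f(z_n)-f(z_m)\\
&\ge3\tau-|f(t_ny)-t_n|-|f(t_my)-t_m|-t_n^2-t_m^2 .
\end{align*}
As $f(a)-f(b)\le\|a-b\|$, we obtain
\[
3\ge\|y+u_n+u_m\|\ge3-\frac{\varepsilon_nt_n+\varepsilon_mt_m}{\tau}\ge3-2\varepsilon_n-2\varepsilon_m .
\]
This handles distinct indices.
It also implies $\|y+u_n\|\to2$, so the case $n=m$ follows from \eqref{diag}.
\hfill$\Diamond$

\medskip
\noindent\textbf{Conclusion.}
By Claim~\ref{cl.three} and \eqref{L2R}, $u_n\to y$.
Passing to the limit in $f(z_n+tu_n)=f(z_n)+t$ gives $f(ty)=t$ for $|t|\le1$.
Undoing the normalization, we have proved \eqref{line} at every $x\in\U$ for $|t|$ small.

It remains to continue the segment.
Let $T>0$ satisfy $[x,x+Ty_x]\subset\U$, and let $s\in(0,T]$ be the largest number such that \eqref{line} holds on $[0,s]$.
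At $z:=x+sy_x$, the left derivative along the segment gives $D_Gf(z)(y_x)=1$, so $y_z=y_x$.
The local statement at $z$ then extends \eqref{line} beyond $s$, unless $s=T$.
Negative values of $t$ are treated by passing to $-f$.
\hfill$\square$

\section{Entire solutions}\label{sec.entire}

\subsection{Ascending and descending chains}

In this subsection $X$ is an arbitrary Banach space.
Let $K\subset X^*$ be convex and weak$^*$ compact with $0\in\inte K$, and set
\[
\rho(h):=\max_{q\in K}q(h),\qquad h\in X .
\]
Let $f:X\to\R$ be Gateaux-differentiable with $D_Gf(X)\subset\partial K$.
The function $\check f(z):=-f(-z)$ has the same property.
By Proposition~\ref{prop.growth},
\begin{equation}\label{rholip}
f(w)-f(z)\le\rho(w-z)\quad\text{for all }z,w\in X .
\end{equation}

Let $\bu=\{u_k\}_{k\ge1}$ be a sequence with $\rho(u_k)=1$ for all $k$, and write $s_n(\bu):=u_1+\dots+u_n$.
Given $x\in X$ and $\varepsilon>0$, we call $\bu$
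\begin{itemize}
\item an \emph{ascending $\varepsilon$-chain from $x$} if $f(x+s_n(\bu))\ge f(x)+n-\varepsilon$ for all $n$;
\item a \emph{descending $\varepsilon$-chain from $x$} if $f(x-s_n(\bu))\le f(x)-n+\varepsilon$ for all $n$.
\end{itemize}
Ascending $\varepsilon$-chains exist for all $x$ and $\varepsilon$: apply Proposition~\ref{prop.growth} repeatedly with $r=1$, allowing an error $2^{-k}\varepsilon$ at step $k$.
Descending chains from $x$ are the ascending chains of $\check f$ from $-x$, so they exist as well.

To each chain we attach the set
\[
F(\bu):=\Big\{q\in K:\ \lim_{k\to\infty}q(u_k)=1\Big\}.
\]
This set is convex and contained in $\partial K$.
Indeed, if $q\in\inte K$, then $\lambda q\in K$ for some $\lambda>1$, and so $q(u_k)\le1/\lambda$ for all $k$.
The next observation lets weak$^*$ compactness of $K$ take the place of norm convergence in $X$.

\begin{claim}\label{cl.cluster}
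Let $\bu$ be a chain and let $q_n\in K$ satisfy $n-q_n(s_n(\bu))\le M$ for all $n$ and some $M\in\R$.
Then every weak$^*$ cluster point $q$ of $\{q_n\}_n$ belongs to $F(\bu)$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl.cluster}.}
The numbers $1-q_n(u_k)$ are nonnegative.
Hence, for $n\ge N$,
\[
\sum_{k=1}^N\big(1-q_n(u_k)\big)\le n-q_n(s_n(\bu))\le M .
\]
For fixed $N$ this inequality passes to $q\in K$.
Thus the series $\sum_k(1-q(u_k))$ has nonnegative terms and converges, and $q(u_k)\to1$.
\hfill$\Diamond$

\begin{claim}\label{cl.compare}
Let $\bu$ be an ascending and $\bv$ a descending $\varepsilon$-chain from $x$.
For every $h\in X$ there are $q\in F(\bu)$ and $q'\in F(\bv)$ such that
\[
q(h)-\varepsilon\le f(x+h)-f(x)\le q'(h)+\varepsilon .
\]
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl.compare}.}
Write $s_n:=s_n(\bu)$ and choose $q_n\in K$ with $q_n(s_n-h)=\rho(s_n-h)$.
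By \eqref{rholip},
\[
f(x)+n-\varepsilon\le f(x+s_n)\le f(x+h)+q_n(s_n)-q_n(h).
\]
Therefore
\[
0\le n-q_n(s_n)\le f(x+h)-f(x)-q_n(h)+\varepsilon .
\]
The right-hand side is bounded in $n$.
By Claim~\ref{cl.cluster}, any weak$^*$ cluster point $q$ of $\{q_n\}_n$ lies in $F(\bu)$, and it satisfies the first inequality of the claim.
The second inequality is the first one for $\check f$, $-x$ and $-h$.
\hfill$\Diamond$

\begin{claim}\label{cl.meet}
Let $\bu$ be an ascending $\varepsilon$-chain from $x$ and $\bv$ a descending $\varepsilon'$-chain from $x'$, where $x,x',\varepsilon,\varepsilon'$ are arbitrary.
Then $F(\bu)\cap F(\bv)\ne\emptyset$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{cl.meet}.}
Write $s_n:=s_n(\bu)$ and $s_n':=s_n(\bv)$, and choose $q_n\in K$ with $q_n(s_n+s_n')=\rho(s_n+s_n')$.
By \eqref{rholip} and the subadditivity of $\rho$,
\[
q_n(s_n)+q_n(s_n')\ge f(x+s_n)-f(x'-s_n')-\rho(x-x')\ge2n-M,
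\]
where $M:=\varepsilon+\varepsilon'+\rho(x-x')-f(x)+f(x')$.
Both terms on the left are at most $n$, so both are at least $n-M$.
By Claim~\ref{cl.cluster}, any weak$^*$ cluster point of $\{q_n\}_n$ lies in $F(\bu)\cap F(\bv)$.
\hfill$\Diamond$

\subsection{Proofs of Theorem~\ref{thm.entire} and Corollary~\ref{cor.renorm}}

$(1)\Rightarrow(3)$.
Take $K=\cB_{X^*}$, so that $\rho=\|\cdot\|$.
By reflexivity, each chain $\bu$ has a weak cluster point $y_{\bu}\in\cB_X$, and
\begin{equation}\label{face}
q(y_{\bu})=1\quad\text{for every }q\in F(\bu).
\end{equation}
Let $\bu$ be any ascending chain and $\bv$ any descending chain.
By Claim~\ref{cl.meet}, some $q\in\cB_{X^*}$ satisfies $q(y_{\bu})=q(y_{\bv})=1$.
Both vectors therefore have norm one, and strict convexity gives $y_{\bu}=y_{\bv}$.
It follows that a single vector $y\in S_X$ equals $y_{\bu}$ for every chain, whatever its type, origin and error.

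Now fix $x\in X$, $t\in\R$ and $\varepsilon>0$.
Claim~\ref{cl.compare} with $h=ty$, together with \eqref{face}, gives
\[
t-\varepsilon\le f(x+ty)-f(x)\le t+\varepsilon .
\]
Letting $\varepsilon\to0$ proves the identity in (3).
Any unit vector satisfying that identity norms $D_Gf(0)$, so it is unique.

\medskip
$(1)\Rightarrow(2)$.
The vector $y$ just found satisfies $D_Gf(x)(y)=1$ for every $x$.
By strict convexity it is the only unit vector that does so, and we take $y_x:=y$.

\medskip
$(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$.
Each $q\in S_{X^*}$ is an entire solution.
Either assertion then says that $q$ takes the value $1$ at exactly one point of $S_X$.
Existence gives reflexivity by James's theorem, and uniqueness gives strict convexity.
\hfill$\square$

\medskip
\noindent\textit{Proof of Corollary~\ref{cor.renorm}.}
A reflexive space has an equivalent LUR norm by Troyanski's theorem, and Theorem~\ref{thm.local} applies to this norm.
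The converse follows from the implication $(2)\Rightarrow(1)$ above.
\hfill$\square$

\begin{example}[non-parallel characteristics]
Without strict convexity there may be no common direction, even for a smooth solution in finite dimensions.
Equip $\R^3$ with the $\ell^1$-norm.
Choose $\varphi\in C^\infty(\R)$ with $\varphi=0$ on $(-\infty,0]$, $0<\varphi\le1/2$ on $(0,\infty)$ and $|\varphi'|\le1/2$, and set
\[
f(x):=x_1+x_2-\varphi(x_3)\tanh x_1-\varphi(-x_3)\tanh x_2 .
\]
If $x_3>0$, then $\partial_2f=1$ and the other partial derivatives have modulus less than one.
If $x_3<0$, the same holds with $\partial_1f$ in place of $\partial_2f$.
If $x_3=0$, then $Df=(1,1,0)$.
Thus $f$ is an entire solution whose only characteristic direction is $e_2$ in one open half-space and $e_1$ in the other.
\end{example}

\subsection{Proof of Theorem~\ref{thm.liouville}}

$(1)\Rightarrow(2)$.
After subtracting an interior point of $K$ from both $K$ and $f$, we may assume that $0\in\inte K$.
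For every chain $\bu$, the set $F(\bu)$ is a nonempty convex subset of $\partial K$, hence a singleton.
By Claim~\ref{cl.meet}, all these singletons coincide; call their element $q$.
Claim~\ref{cl.compare} gives $|f(h)-f(0)-q(h)|\le\varepsilon$ for all $h\in X$ and $\varepsilon>0$.
Hence $f=f(0)+q$.

\medskip
$(2)\Rightarrow(1)$.
We use the construction of \cite[Remark~2.1]{CC} and \cite[Example~3.1]{LT}.
If $[p,q]\subset\partial K$ with $p\ne q$, the function
\[
f(x):=\tfrac12(p+q)(x)+\tfrac12\sin\big((p-q)(x)\big)
\]
is not affine, and its derivative takes its values in $[p,q]$.
\hfill$\square$

\section{Fr\'echet-differentiability and regularity}\label{sec.reg}

Both propositions use the following fact, which holds in any Banach space.

\begin{claim}\label{cl.norming}
Let $f$ be a solution that is Fr\'echet-differentiable at $x$, and let $\cB(x,r)\subset\U$.
If $u_n\in\cB_X$ and $f(x+ru_n)\to f(x)+r$, then $Df(x)(u_n)\to1$.
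\end{claim}

\noindent\textit{Proof of Claim~\ref{cl.norming}.}
For $0<s\le r$ we have $f(x+su_n)\ge f(x+ru_n)-(r-s)$, and the right-hand side tends to $f(x)+s$.
Hence
\[
\liminf_{n\to\infty}Df(x)(u_n)\ge1-\sup_{u\in\cB_X}\Big|\frac{f(x+su)-f(x)}{s}-Df(x)(u)\Big| .
\]
Now let $s\to0$.
\hfill$\Diamond$

\subsection{Proof of Proposition~\ref{prop.frechet}}

$(1)\Rightarrow(2)$.
Let $y_x$ be the unique unit vector norming $Df(x)$, and let $\{x+ru_n\}_n$ be a maximizing sequence on $\cB(x,r)\subset\U$.
By \eqref{growth} and Claim~\ref{cl.norming}, $Df(x)(u_n)\to1$.
Thus $\|u_n\|\to1$, and $y_x$ is the only weak cluster point of $\{u_n\}_n$.
Reflexivity and the Kadec--Klee property give $u_n\to y_x$, and so $f(x+ry_x)=f(x)+r$.
The same argument for $-f$ gives $f(x-ry_x)=f(x)-r$.
Therefore \eqref{line} holds for $|t|\le r$, and the segment is continued as at the end of Section~\ref{sec.local}.

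\medskip
$(2)\Rightarrow(1)$.
Linear solutions give reflexivity and strict convexity, as in Theorem~\ref{thm.entire}.
Suppose that $u_n\to y$ weakly in $S_X$, and take $q\in S_{X^*}$ with $q(y)=1$.
Then $\{u_n\}_n$ is a maximizing sequence of $q$ on $\cB_X$, so $u_n\to y$.
\hfill$\square$

\subsection{Proof of Proposition~\ref{prop.reg}}

\emph{(i)}
We first prove Fr\'echet-differentiability by a variant of Fitzpatrick's argument \cite{F84}.
Fix $x\in\U$ and $\varepsilon\in(0,1)$, and set $p:=D_Gf(x)$.
Since $X^*$ is LUR, there is $\eta\in(0,1)$ such that
\[
q\in\cB_{X^*},\quad\|p+q\|_*\ge2-3\eta\quad\Longrightarrow\quad\|p-q\|_*\le\varepsilon .
\]
Choose $y\in S_X$ with $p(y)>1-\varepsilon\eta$.
Then choose $t_0>0$ such that $\cB(x,t_0)\subset\U$ and
\[
f(x-ty)\le f(x)-(1-\varepsilon\eta)t\quad\text{for }0<t\le t_0 .
\]
Given $0<\|h\|\le\eta t_0$, put $t:=\|h\|/\eta$ and take $q\in S_{X^*}$ norming $ty+h$.
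Then $q(y)\ge1-2\eta$, so $(p+q)(y)\ge2-3\eta$ and $\|p-q\|_*\le\varepsilon$.
Consequently,
\[
f(x+h)-f(x)\le-(1-\varepsilon\eta)t+q(ty+h)\le\varepsilon\|h\|+q(h)\le p(h)+2\varepsilon\|h\| .
\]
The same estimate for $-f$ shows that $f$ is Fr\'echet-differentiable at $x$.

Next let $\cB(x,2r)\subset\U$ and let $x_n\to x$ with $\|x_n-x\|\le r$.
By \eqref{growth} and Claim~\ref{cl.norming} at $x_n$, there are $u_n\in S_X$ with
\[
f(x_n+ru_n)\ge f(x_n)+r-\tfrac1n,\qquad Df(x_n)(u_n)\ge1-\tfrac1n .
\]
The first inequality implies $f(x+ru_n)\to f(x)+r$, so $Df(x)(u_n)\to1$ by Claim~\ref{cl.norming}.
Hence $\|Df(x)+Df(x_n)\|_*\to2$.
Since $X^*$ is LUR, $Df(x_n)\to Df(x)$.

\medskip
\emph{(ii)}
This is the usual two-sided semiconcavity argument (see \cite{CS} and \cite[Section~3]{LT}), with approximate characteristics in place of exact ones.
For $v\in S_X$ and $\|k\|<1$, the point $(v+k)/\|v+k\|$ lies within $2\|k\|$ of $v$.
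The mean value theorem and the concavity of $\omega$ therefore give
\[
\|rv+h\|\le r+J(v)(h)+2\|h\|\,\omega(\|h\|/r)\quad\text{for }\|h\|<r .
\]
Let $\cB(x,r)\subset\U$.
Choose $v_n\in S_X$ with $f(x-rv_n)\to f(x)-r$, and let $q$ be a weak$^*$ cluster point of $\{J(v_n)\}_n$.
From $f(x+h)\le f(x-rv_n)+\|rv_n+h\|$ we get
\[
f(x+h)-f(x)\le q(h)+2\|h\|\,\omega(\|h\|/r)\quad\text{for }\|h\|<r .
\]
Taking directional derivatives gives $D_Gf(x)\le q$ on $X$, that is, $q=D_Gf(x)$.
Applying the same argument to $-f$, we find that the remainder $R_x(h):=f(x+h)-f(x)-D_Gf(x)(h)$ satisfies
\[
|R_x(h)|\le2\|h\|\,\omega(\|h\|/r)\quad\text{for }\|h\|<r .
\]
In particular, $f$ is Fr\'echet-differentiable at $x$.

Finally, let $x$ and $z$ be as in the statement, let $s:=\|x-z\|>0$ and let $v\in S_X$.
As in \cite[Proposition~A.1]{LT}, we write
\[
s\,\big(Df(z)-Df(x)\big)(v)=R_x(z-x+sv)-R_x(z-x)-R_z(sv).
\]
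The right-hand side is at most $(8+2+2)\,s\,\omega(s/r)$, which proves the estimate.
\hfill$\square$

\begin{remark}
Part (i) contains \cite[Corollary~1.2(ii)]{LT}.
Indeed, let $X$ be uniformly convex with Fr\'echet-differentiable norm, and let $p\in S_{X^*}$ and $q_n\in\cB_{X^*}$ satisfy $\|p+q_n\|_*\to2$.
Unit vectors norming $p+q_n$ converge to the unit vector $y$ norming $p$.
Hence $q_n(y)\to1$, and $q_n\to p$ by \v Smulian's lemma.
Thus $X^*$ is LUR.
\end{remark}

\appendix
\section{Appendix}

We prove the growth estimate for a general convex body.
Arguments of this kind are standard for distance functions; see \cite{V}.
The case of a norm, and that of a gauge on $\R^d$, are obtained in \cite{LT} by transfinite induction.

\begin{proposition}\label{prop.growth}
Let $K\subset X^*$ be convex and weak$^*$ compact with $0\in\inte K$, and set $\rho(h):=\max_{q\in K}q(h)$.
Let $f:\U\to\R$ be Gateaux-differentiable with $D_Gf(\U)\subset\partial K$.
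Then $f(w)-f(z)\le\rho(w-z)$ whenever $[z,w]\subset\U$.
Moreover, if $r>0$ and $D:=\{z\in X:\rho(z-x)\le r\}\subset\U$, then
\[
\sup\{f(z):\rho(z-x)=r\}=f(x)+r .
\]
\end{proposition}

\begin{proof}
The function $\rho$ is sublinear, and $c^{-1}\|\cdot\|\le\rho\le c\|\cdot\|$ for some $c>0$.
The first assertion follows from the mean value theorem.
It shows that $f$ is Lipschitz on the bounded closed convex set $D$, and that the supremum is at most $f(x)+r$.

Fix $\varepsilon\in(0,1)$ and set $g(z):=f(z)-(1-\varepsilon)\rho(z-x)$.
By Ekeland's variational principle \cite{E}, there is $z\in D$ such that $g(z)\ge g(x)$ and
\[
g(w)\le g(z)+\frac{\varepsilon}{2c}\|w-z\|\quad\text{for all }w\in D .
\]
Suppose that $\rho(z-x)<r$.
For any $h\in X$, taking $w=z+th$ and letting $t\to0^+$ gives
\[
D_Gf(z)(h)\le(1-\varepsilon)\rho(h)+\frac{\varepsilon}{2c}\|h\|\le\Big(1-\frac\varepsilon2\Big)\rho(h).
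\]
By weak$^*$ separation, $D_Gf(z)\in(1-\varepsilon/2)K\subset\inte K$, which is a contradiction.
Hence $\rho(z-x)=r$, and $g(z)\ge g(x)$ reads $f(z)\ge f(x)+(1-\varepsilon)r$.
Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} J.~M. Borwein and S. Fitzpatrick, Existence of nearest points in Banach spaces, \emph{Canad. J. Math.} \textbf{41} (1989), 702--720.

\bibitem{CC} L.~A. Caffarelli and M.~G. Crandall, Distance functions and almost global solutions of eikonal equations, \emph{Comm. Partial Differential Equations} \textbf{35} (2010), 391--414.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{C} M.~G. Crandall, A visit with the $\infty$-Laplace equation, in \emph{Calculus of Variations and Nonlinear Partial Differential Equations}, Lecture Notes in Math. 1927, Springer, 2008, 75--122.

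\bibitem{E} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} \textbf{47} (1974), 324--353.

\bibitem{FG} K. Fan and I. Glicksberg, Fully convex normed linear spaces, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{41} (1955), 947--953.

\bibitem{F80} S. Fitzpatrick, Metric projections and the differentiability of distance functions, \emph{Bull. Austral. Math. Soc.} \textbf{22} (1980), 291--312.

\bibitem{F84} S. Fitzpatrick, Differentiation of real-valued functions and continuity of metric projections, \emph{Proc. Amer. Math. Soc.} \textbf{91} (1984), 544--548.

\bibitem{F89} S. Fitzpatrick, Nearest points to closed sets and directional derivatives of distance functions, \emph{Bull. Austral. Math. Soc.} \textbf{39} (1989), 233--238.

\bibitem{J} R.~C. James, Characterizations of reflexivity, \emph{Studia Math.} \textbf{23} (1964), 205--216.

\bibitem{L} K.-S. Lau, Almost Chebyshev subsets in reflexive Banach spaces, \emph{Indiana Univ. Math. J.} \textbf{27} (1978), 791--795.

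\bibitem{LT} T.~M. L\^e and S. Tapia-Garc\'ia, Sharp regularity results for eikonal equations in Banach spaces, arXiv:2609.20145 (2026).

\bibitem{LN} C. Li and R. Ni, Derivatives of generalized distance functions and existence of generalized nearest points, \emph{J. Approx. Theory} \textbf{115} (2002), 44--55.

\bibitem{NW} C.-X. Nan and J.-H. Wang, On the L$k$-UR and L-$k$R spaces, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{104} (1988), 521--526.

\bibitem{PS} T. Polak and B. Sims, A Banach space which is fully $2$-rotund but not locally uniformly rotund, \emph{Canad. Math. Bull.} \textbf{26} (1983), 118--120.

\bibitem{T} S.~L. Troyanski, On locally uniformly convex and differentiable norms in certain non-separable Banach spaces, \emph{Studia Math.} \textbf{37} (1971), 173--180.

\bibitem{V} L.~P. Vlasov, Almost convex and Chebyshev sets, \emph{Math. Notes} \textbf{8} (1970), 776--779.

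\end{thebibliography}

\end{document}
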